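\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[margin=26mm]{geometry}

\def\R{\mathbb R}
\def\C{\mathbb C}
\def\O{\mathcal O}
\def\x{\mathbf x}
\def\y{\mathbf y}
\def\t{\mathbf t}
\def\u{\mathbf u}
\def\v{\mathbf v}
\def\w{\mathbf w}
\def\z{\mathbf z}
\def\r{\mathbf r}
\def\e{\mathbf e}
\def\f{\mathbf f}
\def\g{\mathbf g}
\def\h{\mathbf h}
\def\p{\mathbf p}
\def\q{\mathbf q}
\def\F{\mathbf F}
\def\U{\mathbf U}
\def\V{\mathbf V}
\def\W{\mathbf W}
\def\X{\mathbf X}
\def\1{\mathbf 1}
\def\bpsi{\boldsymbol\psi}
\def\bxi{\boldsymbol\xi}
\def\bzeta{\boldsymbol\zeta}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\def\le{\leqslant}
\DeclareMathOperator{\rot}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\re}{Re}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
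\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Homogenization of a Maxwell system by energy bounds]
{Homogenization of a stationary Maxwell system\\ in a bounded domain:\\ a short proof by two-sided energy bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Let $\mathcal O\subset\mathbb R^3$ be a bounded $C^{1,1}$ domain with perfectly conducting boundary, filled by a medium with constant permeability and with permittivity $\eta(\mathbf x/\varepsilon)$, where $\eta$ is periodic, symmetric, bounded and uniformly positive. For the stationary Maxwell system with a source only in the equation for the curl of the electric field, T.~A.~Suslina proved three error estimates. The magnetic fields converge in $L_2$ at the rate $\varepsilon$. After adding correctors, the magnetic fields are approximated in $H^1$, and the electric fields in $L_2$, at the rate $\varepsilon^{1/2}$. We derive all three estimates from one computation. Two explicit trial fields, inserted in complementary variational principles, determine the energy up to $O(\varepsilon)$. The estimates with correctors then follow from orthogonality, and the estimate of order $\varepsilon$ follows by polarization.
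\end{abstract}

\maketitle

\section*{Introduction}

This note gives a short proof of the main theorem of Suslina's paper \cite{Su1}. For background on periodic homogenization, see the books \cite{BeLPap,ZhKO,Sh}.

\subsection{Operator error estimates}
Consider a second order elliptic operator whose coefficients are periodic functions of $\x/\eps$. In the whole space, its resolvent differs from the effective resolvent by $O(\eps)$ in the operator norm on $L_2$. Birman and Suslina \cite{BSu1} proved this by a spectral method. Zhikov and Pastukhova \cite{ZhPas} gave a proof based on shifts and Steklov smoothing.

In a bounded domain, the boundary layer limits the accuracy of the first order approximation in $H^1$ to $O(\eps^{1/2})$, see \cite{ZhPas,PSu}, but the $L_2$-error is still $O(\eps)$, see \cite{Gr,Su13}. The second fact is usually deduced from the first by the Aubin--Nitsche argument: the residual is paired with the solution of an adjoint problem, and that solution is estimated near the boundary. See \cite{Su13,ShZh,Sh}, and \cite{Se} for a recent version based on a resolvent identity.

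\subsection{Homogenization of the Maxwell system}
Operator error estimates for the Maxwell system in $\R^3$ with constant permeability are due to Birman and Suslina \cite{BSu2}. The bounded domain was treated in \cite{Su1}. There the system is embedded in an elliptic boundary value problem of second order. This problem is compared with one in $\R^3$, to which the spectral results apply. The discrepancy is carried by a boundary layer term, which is estimated first in $H^1$ and then, by the Aubin--Nitsche argument, in $L_2$.

The sequel \cite{Su2} allows both coefficients to oscillate and obtains errors of order $\eps^{1/2}$. An abstract error identity for first order systems, Maxwell's included, was proposed recently in \cite{DGJ}; that work does not recover the rate $\eps$ in bounded domains.

\subsection{Statement of the problem. Main results}
We consider the system
\begin{equation}\label{intro}
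\rot\v_\eps=\eta(\x/\eps)\u_\eps,\qquad \rot\u_\eps+\mu_0\v_\eps=i\r\quad\text{in }\O,\qquad (\u_\eps)_\tau|_{\partial\O}=0.
\end{equation}
Here $\u_\eps$ and $\v_\eps$ are the electric and magnetic intensities, and $\r\in L_2$ is divergence free with zero normal trace. Let $\u_0,\v_0$ be the homogenized fields. Theorem~\ref{main} below, which is \cite[Theorem~5.3]{Su1}, states that
$$
\|\v_\eps-\v_0\|_{L_2(\O)}\le C\eps\|\r\|_{L_2(\O)}.
$$
It also gives approximations of $\v_\eps$ in $H^1$ and of $\u_\eps$ in $L_2$ with errors $C\eps^{1/2}\|\r\|_{L_2(\O)}$, and the corresponding estimates for the displacement vectors.

\subsection{The method}
The energy $E_\eps=(\v_\eps,i\r)_{L_2(\O)}$ is the minimum of a quadratic functional of the electric field, and $-E_\eps$ is the minimum of a quadratic functional of the magnetic field. We insert first order approximations $\U$ and $\V$ in these functionals. Jensen's inequality bounds their leading terms by the homogenized ones with constant exactly $1$, and the boundary strip costs only $O(\eps)$. Hence, for $\|\r\|_{L_2(\O)}=1$ and in the respective energy norms,
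$$
E_\eps+\|\U-\u_\eps\|^2\le E_0+C\eps,\qquad -E_\eps+\|\V-\v_\eps\|^2\le -E_0+C\eps .
$$
The sum of these inequalities gives the estimates of order $\eps^{1/2}$. Dropping the norms gives $|E_\eps-E_0|\le C\eps$. Since $E_\eps-E_0$ is a quadratic form in $\r$, this is already the operator estimate of order $\eps$.

Thus we need no theorem in $\R^3$, no auxiliary elliptic operator, no $H^2$-regularity, no boundary layer problem and no adjoint problem. Apart from basic facts about Sobolev spaces and cell problems, we quote two classical results: the Gaffney inequality and De Giorgi's local bound. Both are also used in \cite{Su1}.

The ingredients are not new. The variational identities are those of the Prager--Synge hypercircle method \cite{PrSy}; see \cite{AnPa} for error equalities of this kind for Maxwell-type problems. Enclosing the energy between primal and dual bounds is classical in homogenization \cite{ZhKO}, and is used quantitatively in \cite{ArSm}. Lemma~\ref{steklov} is a matrix form of the Steklov smoothing lemma of \cite{ZhPas}. Versions of Lemmas~\ref{strip} and~\ref{mult} are in \cite{ZhPas,PSu}. We prove all three lemmas below. The correctors are those of \cite{Su1}, and cutting them off near the boundary is standard. What we have not seen elsewhere is the use of the exact constant in Lemma~\ref{steklov}, on both sides of the energy, to obtain all three estimates at once.

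\subsection{The plan of the paper}
Section~\ref{S1} contains the cell problems and three elementary lemmas. Section~\ref{S2} describes the Maxwell system and its variational principles. The theorem is stated in Section~\ref{S3} and proved in Section~\ref{S4}.

\subsection{Notation}
We write $\langle\cdot,\cdot\rangle$ and $|\cdot|$ for the inner product and norm in $\C^n$, and $(\cdot,\cdot)$ and $\|\cdot\|$ for those in $L_2(\O)$. For a positive matrix-valued function $a$, we put $\|\f\|_a^2=(a\f,\f)$. The vectors $\e_1,\e_2,\e_3$ are the standard basis of $\R^3$, and $(\partial\O)_\delta=\{\x\in\R^3:\dist(\x,\partial\O)<\delta\}$. Throughout, $0<\eps\le1$. Unless stated otherwise, constants $C$ depend only on the \emph{problem data}
\begin{equation}\label{data}
|\mu_0|,\quad |\mu_0^{-1}|,\quad \|\eta\|_{L_\infty},\quad \|\eta^{-1}\|_{L_\infty},\quad\text{the lattice }\Gamma,\quad\text{the domain }\O .
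\end{equation}

\section{The cell problems. Auxiliary estimates}\label{S1}

\subsection{Lattice and coefficients}\label{coeff}
Let $\Gamma\subset\R^3$ be a lattice, and let $\Omega$ be its open elementary cell centered at the origin. For a $\Gamma$-periodic function $f$, we put $f^\eps(\x)=f(\x/\eps)$ and $\overline f=|\Omega|^{-1}\int_\Omega f\,d\x$. The matrix $\mu_0$ is constant, real, symmetric and positive. The matrix $\eta(\x)$ is $\Gamma$-periodic, real, symmetric and positive, with $\eta,\eta^{-1}\in L_\infty$.

\subsection{The effective matrix and the correctors}
Let $Y_j\in H^1_{\rm loc}(\R^3)$, $j=1,2,3$, be the periodic solution of
\begin{equation}\label{cellY}
\dv\eta(\nabla Y_j+\e_j)=0,\qquad \overline{Y_j}=0.
\end{equation}
Let $\Xi$ be the matrix with columns $\nabla Y_j$, and put $N=\1+\Xi$. The effective matrix is
\begin{equation}\label{eta0}
\eta^0:=\overline{\eta N}=\overline{N^*\eta N}.
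\end{equation}
The second equality is obtained by testing \eqref{cellY} with $Y_1,Y_2,Y_3$. The same test gives $\|Y_j\|_{H^1(\Omega)}\le C$, and \eqref{eta0} gives $C^{-1}\1\le\eta^0\le C\1$.

The columns of $\Upsilon:=\eta N(\eta^0)^{-1}-\1$ are divergence free and have zero mean. Therefore the constant coefficient problem
$$
\rot\mu_0^{-1}\rot\p_j=\Upsilon\e_j,\qquad \dv\p_j=0,\qquad\overline{\p_j}=0
$$
has a unique periodic solution, and $\|\p_j\|_{H^2(\Omega)}\le C$. This is seen from Fourier series, since the symbol of $\rot\mu_0^{-1}\rot$ maps $\bxi^\perp$ to itself and is at least $|\mu_0|^{-1}|\bxi|^2$ there. Let $\Psi$ be the matrix with columns $\bpsi_j=\rot\p_j$. Then
\begin{equation}\label{cellPsi}
\rot\mu_0^{-1}\bpsi_j=\Upsilon\e_j,\qquad\dv\bpsi_j=0.
\end{equation}
We control all these periodic functions by a single majorant,
\begin{equation}\label{k}
k:=1+\sum_{j=1}^3\bigl(|Y_j|+|\nabla Y_j|+|\bpsi_j|+|\nabla\bpsi_j|\bigr),\qquad \|k\|_{L_2(\Omega)}\le C.
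\end{equation}

\subsection{The Steklov smoothing}
Put
$$
(S_\eps\f)(\x)=|\Omega|^{-1}\int_\Omega\f(\x-\eps\t)\,d\t .
$$
This operator is a contraction in $L_2(\R^3)$ and commutes with derivatives. Averaging the inequality $\|\f(\cdot-\eps\t)-\f\|_{L_2(\R^3)}\le\eps|\t|\,\|\nabla\f\|_{L_2(\R^3)}$ over $\t\in\Omega$ gives
\begin{equation}\label{S-I}
\|S_\eps\f-\f\|_{L_2(\R^3)}\le C\eps\|\nabla\f\|_{L_2(\R^3)}.
\end{equation}

\begin{lemma}\label{steklov}
Let $A$ be a periodic matrix-valued function with $A\in L_2(\Omega)$. For every measurable set $G\subset\R^3$ and every $\f\in L_2(\R^3;\C^n)$,
$$
\int_G|A^\eps S_\eps\f|^2\,d\x\le\int_{G-\eps\Omega}\bigl\langle\overline{A^*A}\,\f,\f\bigr\rangle\,d\x .
$$
\end{lemma}

\begin{proof}
By Jensen's inequality and the substitution $\y=\x-\eps\t$, the left-hand side is at most
$$
\frac1{|\Omega|}\int_\Omega\int_G|A(\x/\eps)\f(\x-\eps\t)|^2\,d\x\,d\t
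\le\int_{G-\eps\Omega}\frac1{|\Omega|}\int_\Omega|A(\y/\eps+\t)\f(\y)|^2\,d\t\,d\y .
$$
By periodicity, the inner average equals $\langle\overline{A^*A}\,\f(\y),\f(\y)\rangle$.
\end{proof}

\subsection{Two inequalities for $H^1$-functions}
From now on, $\O\subset\R^3$ is a bounded domain of class $C^{1,1}$.

\begin{lemma}\label{strip}
For $\phi\in H^1(\R^3)$ and $\delta>0$ we have $\|\phi\|_{L_2((\partial\O)_\delta)}\le C\delta^{1/2}\|\phi\|_{H^1(\R^3)}$.
\end{lemma}

\begin{proof}
The boundary lies in finitely many rotated graphs $x_3=\gamma(\x')$, where $\gamma:\R^2\to\R$ has Lipschitz constant $L$. The $\delta$-neighborhood of such a graph is contained in the set $|x_3-\gamma(\x')|<(1+L)\delta$. Integrate over this set the one-dimensional inequality
$|\phi(\x',x_3)|^2\le\int_\R(|\phi|^2+|\partial_3\phi|^2)(\x',s)\,ds$.
\end{proof}

The next lemma is needed only at the very end, to remove $S_\eps$ from the electric corrector.

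\begin{lemma}\label{mult}
For $\f\in H^1(\R^3;\C^3)$ we have
$\|N^\eps\f\|_{L_2(\R^3)}\le C\bigl(\|\f\|_{L_2(\R^3)}+\eps\|\nabla\f\|_{L_2(\R^3)}\bigr)$.
\end{lemma}

\begin{proof}
By De Giorgi's estimate \cite[Theorem~8.17]{GT}, the supremum over a ball of a weak solution of $\dv\eta\nabla\omega=0$ is controlled by its $L_2$-norm over the doubled ball. The constant depends only on the radius and on $\|\eta^{\pm1}\|_{L_\infty}$. Taking $\omega=\pm(x_j+Y_j)$, we get $\|Y_j\|_{L_\infty}\le C$.

By scaling, we may assume that $\eps=1$. Let $\q=\nabla Y_j+\e_j$ be a column of $N$, and let $\phi\in C_0^\infty(\R^3)$. Testing $\dv\eta\q=0$ with $Y_j|\phi|^2$ gives
$$
\int_{\R^3}\langle\eta\q,\q\rangle|\phi|^2\,d\x
=\int_{\R^3}\bigl\langle\eta\q,\ \e_j|\phi|^2-Y_j\nabla|\phi|^2\bigr\rangle\,d\x
\le C\|\q\phi\|_{L_2(\R^3)}\|\phi\|_{H^1(\R^3)}.
$$
Hence $\|\q\phi\|_{L_2(\R^3)}\le C\|\phi\|_{H^1(\R^3)}$, and the lemma follows by density.
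\end{proof}

\section{The stationary Maxwell system}\label{S2}

\subsection{Functional classes}
Boundary conditions are understood in the generalized sense of \cite{BS}. Let $H(\rot)$ be the space of $\f\in L_2(\O;\C^3)$ with $\rot\f\in L_2(\O;\C^3)$. The subspace $H_0(\rot)$, on which $\f_\tau|_{\partial\O}=0$, is defined by
\begin{equation}\label{green}
(\f,\rot\bzeta)=(\rot\f,\bzeta)\qquad\text{for all }\bzeta\in H(\rot).
\end{equation}
It contains the gradients of compactly supported functions in $H^1(\O)$. For a field with $\f,\dv\f\in L_2(\O)$, the condition $\f_n|_{\partial\O}=0$ means that $(\f,\nabla\omega)=-(\dv\f,\omega)$ for all $\omega\in H^1(\O)$. Let $J_0(\O)$ be the space of divergence free fields that satisfy this condition. Taking $\bzeta=\nabla\omega$ in \eqref{green}, we see that $\rot H_0(\rot)\subset J_0(\O)$.

We use the \emph{Gaffney inequality} in the following form. Let $a$ be a constant real symmetric positive matrix. Let $\f\in H(\rot)$ and $\dv a\f\in L_2(\O)$, and suppose that either $\f_\tau|_{\partial\O}=0$ or $(a\f)_n|_{\partial\O}=0$. Then $\f\in H^1(\O;\C^3)$ and
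\begin{equation}\label{gaffney}
\|\f\|_{H^1(\O)}\le C\bigl(\|\f\|+\|\rot\f\|+\|\dv a\f\|\bigr),
\end{equation}
where $C$ depends only on $\O$, $|a|$ and $|a^{-1}|$. For $a=\1$, see \cite[Theorems~2.9 and~2.12]{ABDG}. The general case follows by passing to the field $a^{1/2}\f(a^{1/2}\x)$ in the domain $a^{-1/2}\O$.

\subsection{Statement of the problem}
Let $\r\in J_0(\O)$ and $\F=i\r$. For $a=\eta^\eps$ or $a=\eta^0$, consider the system
\begin{equation}\label{M}
\rot\v=a\u,\qquad\rot\u+\mu_0\v=\F,\qquad \u\in H_0(\rot),\quad\v\in H(\rot).
\end{equation}
By \eqref{green}, it is equivalent to $\u=a^{-1}\rot\v$ together with the identity
$$
(a^{-1}\rot\v,\rot\bzeta)+(\mu_0\v,\bzeta)=(\F,\bzeta),\qquad\bzeta\in H(\rot).
$$
So it has a unique solution, by the Riesz theorem. The displacement vectors $\w=a\u$ and $\z=\mu_0\v$ automatically satisfy $\dv\w=0$ and $\z=\F-\rot\u\in J_0(\O)$. Thus \eqref{M} is exactly the system studied in \cite{Su1}. Objects that correspond to $a=\eta^\eps$ carry the index $\eps$, and those that correspond to $a=\eta^0$ carry the index $0$.

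\subsection{The variational principles}
Define the energy $E=(\v,\F)$ and the functionals
\begin{align*}
P[\U]&=\|\U\|_a^2+\|\F-\rot\U\|_{\mu_0^{-1}}^2, &&\U\in H_0(\rot),\\
Q[\V]&=\|\rot\V\|_{a^{-1}}^2+\|\V\|_{\mu_0}^2-2\re(\V,\F), &&\V\in H(\rot).
\end{align*}

\begin{lemma}\label{var}
We have $E=\|\u\|_a^2+\|\v\|_{\mu_0}^2$, and
\begin{align}
P[\U]&=E+\|\U-\u\|_a^2+\|\rot(\U-\u)\|_{\mu_0^{-1}}^2,\label{P}\\
Q[\V]&=-E+\|\rot(\V-\v)\|_{a^{-1}}^2+\|\V-\v\|_{\mu_0}^2.\label{Q}
\end{align}
\end{lemma}

\begin{proof}
By \eqref{green} and \eqref{M}, $E=(\rot\v,\u)+\|\v\|^2_{\mu_0}=\|\u\|_a^2+\|\v\|_{\mu_0}^2$. Hence $P[\u]=E$ and $Q[\v]=-E$. The terms of $P[\u+\bxi]$ and $Q[\v+\bzeta]$ of first order in $\bxi\in H_0(\rot)$ and $\bzeta\in H(\rot)$ are
$$
2\re\bigl[(\rot\v,\bxi)-(\v,\rot\bxi)\bigr]\quad\text{and}\quad 2\re\bigl[(\u,\rot\bzeta)-(\rot\u,\bzeta)\bigr].
$$
Both vanish by \eqref{green}.
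\end{proof}

\subsection{The effective fields}
The formula for $E_0$ gives $\|\u_0\|+\|\v_0\|\le C\|\r\|$. Moreover, $\rot\u_0=\F-\mu_0\v_0$ and $\dv\eta^0\u_0=0$. Therefore \eqref{gaffney} yields $\|\u_0\|_{H^1(\O)}\le C\|\r\|$. Consequently, $\w_0=\eta^0\u_0$ has an extension $\wt\w_0$ to $\R^3$ such that
\begin{equation}\label{ext}
\|\wt\w_0\|_{H^1(\R^3)}\le K\|\r\|.
\end{equation}
If a fixed Sobolev extension operator is used, then $K$ depends only on the problem data.

\section{The results for the Maxwell system}\label{S3}

\begin{theorem}\label{main}
Let $\O\subset\R^3$ be a bounded domain of class $C^{1,1}$, let $\mu_0$ and $\eta$ be as in Subsection~\textup{\ref{coeff}}, and let $\r\in J_0(\O)$. Then the following estimates hold for $0<\eps\le1$.

\smallskip\noindent\emph{1)} The magnetic fields satisfy
$$
\|\v_\eps-\v_0\|+\|\z_\eps-\z_0\|\le C\eps\|\r\|.
$$

\noindent\emph{2)} For every extension $\wt\w_0$ of $\w_0$ that satisfies \eqref{ext},
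$$
\|\v_\eps-\v_0-\eps\mu_0^{-1}\Psi^\eps S_\eps\wt\w_0\|_{H^1(\O)}
+\|\z_\eps-\z_0-\eps\Psi^\eps S_\eps\wt\w_0\|_{H^1(\O)}\le C\eps^{1/2}\|\r\|.
$$

\noindent\emph{3)} The electric fields satisfy
$$
\|\u_\eps-\u_0-\Xi^\eps\u_0\|+\|\w_\eps-\w_0-\Upsilon^\eps\w_0\|\le C\eps^{1/2}\|\r\|.
$$
The constants depend only on the problem data \eqref{data} and, in statement~\emph{2)}, on $K$.
\end{theorem}

\begin{remark}
In \cite{Su1} the estimates are stated for $0<\eps\le\eps_1$ with a certain $\eps_1\le1$. The extension $\wt\w_0$ is taken there to be the curl of an extension of $\v_0$ whose $H^2(\R^3)$-norm is at most $C\|\r\|$. Any such choice satisfies \eqref{ext} with $K$ depending only on the problem data, and so is covered by statement~2). We neither use nor assert an $H^2$-bound for $\v_0$. The standard result \cite[Corollary~2.15]{ABDG} provides one for $C^{2,1}$ boundaries, whereas extensions satisfying \eqref{ext} always exist under our assumptions.
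\end{remark}

\section{Estimation of the energy. Proof of Theorem \ref{main}}\label{S4}

By homogeneity, we assume that $\|\r\|=1$. We fix an extension satisfying \eqref{ext}, and in this section we allow constants to depend on $K$. Statements 1) and 3) do not involve the extension. For them we use a fixed extension operator, so that the constants depend on the problem data alone.

\subsection{The first step of the proof. The trial fields}
Put
$$
\wt\u_0=(\eta^0)^{-1}\wt\w_0,\qquad \h=S_\eps\wt\u_0,\qquad \g=\eta^0\h=S_\eps\wt\w_0 .
$$
Since $\wt\u_0\in H^1(\R^3;\C^3)$, the function $\h$ is bounded and Lipschitz for each $\eps$. Let $\delta=\eps\diam\Omega$, let $B=\O\cap(\partial\O)_{2\delta}$, and let $\chi_B$ be the indicator of $B$. The cut-off function
$$
\theta(\x)=\min\bigl\{1,\ (\delta^{-1}\dist(\x,\partial\O)-1)_+\bigr\},\qquad\x\in\O,
$$
is Lipschitz, has compact support in $\O$, and satisfies $|1-\theta|+\eps|\nabla\theta|\le C\chi_B$. We define
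\begin{equation}\label{trial}
\U=\u_0+\eps\nabla\Bigl(\theta\sum_{j=1}^3Y_j^\eps h_j\Bigr),\qquad
\V=\v_0+\eps\theta\mu_0^{-1}\Psi^\eps\g,\qquad \W=N^\eps\h .
\end{equation}
Then $\U\in H_0(\rot)$, $\rot\U=\rot\u_0$, and $\V\in H(\rot)$.

Every remainder below is bounded pointwise in $\O$ by an interior term $\rho$ and a boundary term $\sigma$:
$$
\rho=|\u_0-\h|+\eps k^\eps(|\h|+|\nabla\h|),\qquad \sigma=\chi_B\,k^\eps|\h| .
$$

\begin{lemma}\label{rem}
We have $\|\rho\|\le C\eps$ and $\|\sigma\|\le C\eps^{1/2}$. If $\X$ is either of the fields $\U$ and $(\eta^\eps)^{-1}\rot\V$, then
\begin{equation}\label{X-W}
|\X-\W|\le C(\rho+\sigma)\quad\text{a.e. in }\O .
\end{equation}
\end{lemma}

\begin{proof}
The bound for $\rho$ follows from \eqref{S-I}, \eqref{k}, and Lemma~\ref{steklov} with $A=k\1$, applied to $\wt\u_0$ and to $\nabla\wt\u_0$. Since $B-\eps\Omega\subset(\partial\O)_{3\delta}$, Lemmas~\ref{steklov} and~\ref{strip} give
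$\|\sigma\|\le C\|\wt\u_0\|_{L_2((\partial\O)_{3\delta})}\le C\eps^{1/2}$.

Next, we use the product rule, \eqref{cellPsi}, and the relations $\rot\v_0=\eta^0\u_0$ and $\eta^\eps\W=\g+\Upsilon^\eps\g$. They give
\begin{align*}
\U-\W&=(\u_0-\h)-(1-\theta)\Xi^\eps\h+\eps\sum_{j=1}^3Y_j^\eps\nabla(\theta h_j),\\
\rot\V-\eta^\eps\W&=\eta^0(\u_0-\h)-(1-\theta)\Upsilon^\eps\g+\eps\sum_{j=1}^3\nabla(\theta g_j)\times\mu_0^{-1}\bpsi_j^\eps .
\end{align*}
In each line, the three terms on the right are bounded by $C\rho$, $C\sigma$ and $C(\rho+\sigma)$, respectively.
\end{proof}

\subsection{The second step of the proof. Two-sided bounds for the energy}

\begin{proposition}\label{key}
We have
\begin{equation}\label{keyest}
|E_\eps-E_0|+\|\U-\u_\eps\|^2+\|\V-\v_\eps\|^2+\|\rot(\V-\v_\eps)\|^2\le C\eps .
\end{equation}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{steklov} with $A=\eta^{1/2}N$ and $G=\O\setminus B$. Here $\overline{A^*A}=\eta^0$ by \eqref{eta0}, and $G-\eps\Omega\subset\O$. Therefore
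$$
\int_{\O\setminus B}\langle\eta^\eps\W,\W\rangle\,d\x\le\|\u_0\|^2_{\eta^0}.
$$
Let $\X$ be as in Lemma~\ref{rem}. On $\O\setminus B$ we have $\sigma=0$, so $|\X-\W|\le C\rho$. On $B$ we have $|\W|\le C\sigma$, so $|\X|\le C(\rho+\sigma)$. Adding the contributions of the two sets, we obtain
\begin{equation}\label{Xest}
\|\X\|_{\eta^\eps}^2\le\bigl(\|\u_0\|_{\eta^0}+C\|\rho\|\bigr)^2+C\|\rho+\sigma\|^2\le\|\u_0\|_{\eta^0}^2+C\eps .
\end{equation}

Take $\X=\U$. Since $\rot\U=\rot\u_0$, estimate \eqref{Xest} gives
$$
P_\eps[\U]\le P_0[\u_0]+C\eps=E_0+C\eps .
$$
Now take $\X=(\eta^\eps)^{-1}\rot\V$. Then \eqref{Xest} reads $\|\rot\V\|^2_{(\eta^\eps)^{-1}}\le\|\rot\v_0\|^2_{(\eta^0)^{-1}}+C\eps$. Since also $\|\V-\v_0\|\le C\|\rho\|\le C\eps$, we get
$$
Q_\eps[\V]\le Q_0[\v_0]+C\eps=-E_0+C\eps .
$$
By \eqref{P} and \eqref{Q}, these two bounds mean that
\begin{align*}
(E_\eps-E_0)+\|\U-\u_\eps\|_{\eta^\eps}^2+\|\rot(\U-\u_\eps)\|^2_{\mu_0^{-1}}&\le C\eps,\\
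(E_0-E_\eps)+\|\rot(\V-\v_\eps)\|^2_{(\eta^\eps)^{-1}}+\|\V-\v_\eps\|_{\mu_0}^2&\le C\eps .
\end{align*}
Dropping the norms bounds $|E_\eps-E_0|$. Adding the two inequalities bounds the norms.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{main}}
In each statement it suffices to estimate the first term. In 1) and 2), the second difference is the first one multiplied by $\mu_0$. In 3), it is the first one multiplied by $\eta^\eps$.

\smallskip
\emph{Statement} 1). Consider the sesquilinear form $b[\r,\r']=(\v_\eps-\v_0,i\r')$ on $J_0(\O)$, where $\v_\eps$ and $\v_0$ correspond to the source $\r$. We have $b[\r,\r]=E_\eps-E_0$, so \eqref{keyest} gives $|b[\r,\r]|\le C\eps\|\r\|^2$ for all $\r\in J_0(\O)$. By polarization,
$$
|b[\r,\r']|\le 2C\eps\|\r\|\,\|\r'\|,\qquad\r,\r'\in J_0(\O).
$$
Choosing $i\r'=\mu_0(\v_\eps-\v_0)\in J_0(\O)$, we obtain $\|\v_\eps-\v_0\|\le C\eps\|\r\|$.

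\smallskip
\emph{Statement} 2). We have $\mu_0(\V-\v_\eps)=(\z_0-\z_\eps)+\eps\theta\Psi^\eps\g$. The first term belongs to $J_0(\O)$, and the second is an $H^1$-field with compact support in $\O$. So the normal trace of the sum vanishes. Since $\dv\bpsi_j=0$,
$$
|\dv\mu_0(\V-\v_\eps)|=\eps\Bigl|\sum_{j=1}^3\bpsi_j^\eps\cdot\nabla(\theta g_j)\Bigr|\le C(\rho+\sigma).
$$
Hence \eqref{gaffney} and \eqref{keyest} give $\|\V-\v_\eps\|_{H^1(\O)}\le C\eps^{1/2}$. The approximation in the theorem differs from $\V$ by the field $\eps(1-\theta)\mu_0^{-1}\Psi^\eps\g$. By the product rule, this field and its gradient are bounded pointwise by $C(\rho+\sigma)$. So its $H^1(\O)$-norm is also at most $C\eps^{1/2}$.

\smallskip
\emph{Statement} 3). In $\O$ we have
$$
\u_\eps-\u_0-\Xi^\eps\u_0=(\u_\eps-\U)+(\U-\W)+N^\eps(S_\eps\wt\u_0-\wt\u_0).
$$
The first two terms have norms at most $C\eps^{1/2}$, by \eqref{keyest} and \eqref{X-W}. The last one has norm at most $C\eps\|\nabla\wt\u_0\|_{L_2(\R^3)}\le C\eps$, by Lemma~\ref{mult} and \eqref{S-I}. This completes the proof.\qed

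\begin{remark}
Beyond the Lipschitz property of $\partial\O$, the proof uses the smoothness of the boundary only through \eqref{gaffney}. That inequality also holds in bounded convex domains \cite[Theorem~2.17]{ABDG}. Therefore Theorem~\ref{main} holds in them as well.
\end{remark}

\end{document}
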